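\documentclass[leqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\sgn}{sgn}

\title[Undecidability and actions on the line]{Undecidability and actions on the line of small cancellation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no algorithm decides whether a hyperbolic group is left-orderable. The problem is already undecidable for $C'(1/6)$-presentations of amalgams of two free groups, and so is local indicability. The same construction shows that every non-trivial finitely presented left-orderable group is the quotient of a left-orderable hyperbolic group with the same actions on the real line, up to semi-conjugacy. In particular, there are left-orderable hyperbolic groups all of whose fixed-point-free actions on the line are proximal.
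\end{abstract}

\maketitle

\section{Introduction}

A left-order on a group is a total order that is preserved by left-multiplication. A countable group has one exactly when it is isomorphic to a group of increasing homeomorphisms of the real line, see \cite{DNR14}. Among torsion-free hyperbolic groups both behaviours are common. Steenbock showed that every finitely presented group is the quotient of a left-orderable hyperbolic small cancellation group by a finitely generated kernel \cite[Theorem 1.1]{Ste23}. He also observed that two additional relators suffice to destroy left-orderability \cite[Example 3.3]{Ste23}.

In this paper we show that the two behaviours cannot be told apart algorithmically, see Section \ref{SI:decide}. We also show that the actions of hyperbolic groups on the line are as varied as those of arbitrary finitely presented groups, see Sections \ref{SI:actions} and \ref{SI:proximal}. Our method comes from \cite{Ste23}: free groups are glued along small cancellation words, and the words are chosen so that suitable orders on the two sides agree on them. The groups of \cite[Theorem 1.1]{Ste23} are left-orderable whatever their quotient is. We choose the words so that, in addition, they constrain \emph{every} order. Left-orderability then depends on the quotient.

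Throughout, a small cancellation group is a group given by a finite presentation that satisfies the $C'(1/6)$-condition \cite[Section V.2]{LS01}. Such groups are hyperbolic. An action on the line is an action by increasing homeomorphisms.

\subsection{Deciding left-orderability}\label{SI:decide}

For finitely presented groups, left-orderability is undecidable by the Adian--Rabin theorem. That argument uses groups with unsolvable word problem, and says nothing about hyperbolic groups. If the word problem is solvable, a search through larger and larger balls detects every group that is \emph{not} left-orderable. This is the procedure of Calegari and Dunfield \cite{CD03}. The question is whether the positive answer can be certified as well. For closed irreducible $3$-manifolds it could be, if the L-space conjecture \cite{BGW13} holds, because Heegaard Floer homology is computable \cite{SW10}. As far as we know, the question was open for hyperbolic groups. Our main result answers it.

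Recall that a group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. Such groups are left-orderable.

\begin{thm}\label{IT:undecidable}
There are a computable sequence of finite $C'(1/6)$-presentations of groups $G_1,G_2,\ldots$ and a non-recursive set $J$ of positive integers such that
\begin{itemize}
\item each $G_n$ is an amalgam of two finitely generated free groups along a finitely generated subgroup,
\item if $n\notin J$, then $G_n$ is locally indicable,
\item if $n\in J$, then $G_n$ is not left-orderable.
\end{itemize}
In particular, left-orderability and local indicability are undecidable for torsion-free hyperbolic groups.
\end{thm}

\begin{rem}
Bludov and Glass characterised the left-orderable amalgams in terms of compatible families of orders on the factors \cite[Theorem A]{BG09}. By Theorem \ref{IT:undecidable}, their condition cannot be checked by an algorithm, even when the factors are free. The theorem also shows that, for small cancellation groups that are not left-orderable, the radius at which the procedure of \cite{CD03} stops has no computable bound in terms of the length of the presentation.
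\end{rem}

\begin{rem}
Each $G_n$ has a subgroup of finite index that embeds in a right-angled Artin group \cite{Wis04,HW08,Ago13}. Thus left-orderability is undecidable in a class of groups that are all linear and virtually bi-orderable. We do not settle the question for $3$-manifold groups.
\end{rem}

\begin{rem}
Unsolvable problems about small cancellation groups go back to \cite{Rip82} and \cite{BMS94}. On the side of orders, the closest results that we know concern groups that are not hyperbolic. There are finitely presented left-orderable and bi-orderable groups with unsolvable word problem \cite{BG09,BG12}, answering Problems 2.22 and 3.29 of \cite{BGKM09}. There is also a finitely presented left-orderable group with solvable word problem and no computable left-order \cite{Dar20}.
\end{rem}

\subsection{Groups with prescribed actions}\label{SI:actions}

An action on the line is \emph{fixed-point-free} if no point is fixed by the whole group. Such actions are usually compared up to semi-conjugacy, see Section \ref{S:actions}. Every action of a quotient of $G$ is an action of $G$. The next theorem provides hyperbolic groups that have essentially no other actions.

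\begin{thm}\label{IT:actions}
Let $Q$ be a non-trivial finitely presented left-orderable group. Then there is a short exact sequence
$$1\to N\to G\to Q\to 1$$
with $N\neq 1$ such that
\begin{enumerate}
\item $G$ is a left-orderable small cancellation group, and an amalgam of two finitely generated free groups,
\item $N$ fixes a point in every action of $G$ on the line,
\item $N$ acts trivially in every action of $G$ on the line by $C^1$-diffeomorphisms.
\end{enumerate}
In particular, the map $G\to Q$ induces a bijection between the semi-conjugacy classes of fixed-point-free actions of $Q$ and those of $G$.
\end{thm}

\begin{ex}
For $Q=\Z$ we obtain a non-elementary left-orderable hyperbolic group with exactly two fixed-point-free actions up to semi-conjugacy, namely an action by integer translations and its mirror image.
\end{ex}

\begin{rem}
By (3), no faithful action of $G$ on the line is $C^1$. In contrast, a subgroup of finite index in $G$ acts faithfully by $C^\infty$-diffeomorphisms, because right-angled Artin groups do \cite{BKK16}.
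\end{rem}

\begin{rem}
Rips constructions whose kernel has a fixed point property are known, for example with a Kazhdan kernel \cite{BO08}. The difficulty in Theorem \ref{IT:actions} is that $N$ has to be left-orderable. So $N$ does have fixed-point-free actions, and we have to prevent them from extending to $G$. We do not claim that $N$ is finitely generated.
\end{rem}

\subsection{Proximal actions}\label{SI:proximal}

A fixed-point-free action is \emph{proximal} if it is semi-conjugate to a minimal action in which every bounded interval can be moved into every non-empty open interval. Navas asked for a finitely generated left-orderable group all of whose fixed-point-free actions are proximal \cite[Question 4]{Nav18}. The first examples were given in \cite{MBT20,HLNR21}, and finitely presented ones by Fournier-Facio, Lodha and Zaremsky \cite{FLZ24}. These examples are built from Thompson's groups and are far from hyperbolic. Theorem \ref{IT:actions} turns them into hyperbolic ones.

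\begin{cor}\label{IC:proximal}
There is a non-elementary left-orderable hyperbolic group, of cohomological dimension $2$, all of whose fixed-point-free actions on the line are proximal.
\end{cor}

To prove the two theorems, we use three types of relations. The first type forces four generators $a,b,c,d$ to move each point of the line in the same direction. The second type forces a given element $u$ to reverse this direction, as in the Klein bottle group. So the four generators have common fixed points. On the set of these points, the third type imposes any finite list of relations that we wish. The idea of forcing dynamics by relations is that of \cite{Cal06}, and the first type refines \cite[Example 3.3]{Ste23}. In \cite{Ste23} the compatible orders are explicit orders on free groups. We pull them back from an auxiliary group in which all three types of relations hold.

\section{Left-ordered groups}

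Left-orderability and local indicability pass to subgroups and are preserved by extensions. Unrestricted direct products of left-orderable groups are left-orderable. Free groups are bi-orderable, and bi-orderable groups are locally indicable. See \cite{DNR14} for these facts.

\subsection{Actions on the line}\label{S:actions}

Given an action of $G$ on the line, let $\sgn_g(t)\in\{-1,0,1\}$ be the sign of $gt-t$. Then $\sgn_{g^{-1}}(t)=-\sgn_g(t)$ and $\sgn_{hgh^{-1}}(ht)=\sgn_g(t)$.

\begin{lem}\label{L:sign}
Let $g=g_1\cdots g_n$ and $t\in\R$. If $g_jt\geqslant t$ for all $j$, then $gt\geqslant t$. If in addition $g_jt>t$ for some $j$, then $gt>t$. The same holds with all inequalities reversed.
\end{lem}
\begin{proof}
For $n=2$ we have $g_1g_2t\geqslant g_1t\geqslant t$, and a strict hypothesis makes one of the two inequalities strict. The general case follows by induction.
\end{proof}

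Two fixed-point-free actions $\rho$ and $\rho'$ of $G$ are \emph{semi-conjugate} if there is a non-decreasing map $f:\R\to\R$ such that $f\rho(g)=\rho'(g)f$ for all $g\in G$. This is an equivalence relation.

\begin{lem}\label{L:semi}
Let $\pi:G\to Q$ be an epimorphism, and let $\rho$ be a fixed-point-free action of $G$ in which $\ker\pi$ fixes a point. Then $\rho$ is semi-conjugate to $\bar\rho\pi$ for some fixed-point-free action $\bar\rho$ of $Q$.
\end{lem}
\begin{proof}
Every orbit of $G$ is unbounded in both directions, since a finite supremum or infimum would be a fixed point. Let $Y$ be the set of fixed points of $\ker\pi$. It is closed, non-empty and $G$-invariant, and $G$ acts on it through $Q$. We extend this action affinely over the components of $\R\setminus Y$ and obtain an action $\bar\rho$ of $Q$ on $\R$. It has an orbit that is unbounded in both directions, so it is fixed-point-free. The map $f(t)=\min\{y\in Y\mid y\geqslant t\}$ is the required semi-conjugacy.
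\end{proof}

\subsection{A combination lemma}

The following standard observation takes the place of the combination theorems used in \cite{Ste23}.

\begin{lem}\label{L:combination}
Let $G=F_1*_HF_2$, where $F_1$ and $F_2$ are free. Let $\psi:G\to L$ be a homomorphism that is injective on $H$. If $L$ is left-orderable, then so is $G$. If $L$ is locally indicable, then so is $G$.
\end{lem}
\begin{proof}
The kernel of $\psi$ acts on the Bass--Serre tree with trivial edge stabilisers and free vertex stabilisers. Hence it is a free product of free groups, see \cite[Section I.5]{Ser80}. Thus $G$ is an extension of a free group by a subgroup of $L$.
\end{proof}

\subsection{Three auxiliary groups}\label{S:aux}

Let
\begin{align*}
B&=\langle \alpha,\beta\mid \alpha^2=\beta^3\rangle,\\
\Gamma&=\langle \alpha,\beta\mid \alpha^2=\beta^3,\ (\alpha\beta)^7=\alpha^{12}\rangle,\\
\Delta&=\langle \alpha,\beta\mid \alpha^2=\beta^3=(\alpha\beta)^7=1\rangle.
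\end{align*}
There are epimorphisms $B\to\Gamma\to\Delta$ that preserve the generators. The triangle group $\Delta$ is a non-elementary Fuchsian group, so it contains a free group of rank $2$.

\begin{lem}\label{L:aux} The following hold.
\begin{enumerate}
\item The group $B$ is locally indicable. The group $\Gamma$ is left-orderable and perfect.
\item Both $B$ and $\Gamma$ have an automorphism $\iota$ that inverts $\alpha$ and $\beta$.
\item Every element of $\Delta$ is a product of at least $100$ factors, each equal to $\alpha\beta$ or $\alpha\beta^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $B$ is an amalgam of two infinite cyclic groups. We apply Lemma \ref{L:combination} to the map $B\to\Z$ with $\alpha\mapsto 3$ and $\beta\mapsto 2$. The group $\Gamma$ is obtained from $\langle\alpha,\beta,\gamma\mid\alpha^2=\beta^3=\gamma^7=\alpha\beta\gamma\rangle$ by eliminating $\gamma$. This is the left-orderable perfect group of Thurston and Bergman \cite{Thu74,Ber91}.

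For (2), note that $\alpha^2$ is central. Hence $(\beta\alpha)^7=\alpha^{12}$ in $\Gamma$, that is, $(\alpha^{-1}\beta^{-1})^7=\alpha^{-12}$.

The subsemigroup of $\Delta$ generated by $\alpha\beta$ and $\alpha\beta^{-1}$ contains $(\alpha\beta)^6\alpha\beta^{-1}=\beta$ and $(\alpha\beta)\beta^2=\alpha$. These have finite order, so the subsemigroup is $\Delta$. Any product can be lengthened by factors $(\alpha\beta)^7$.
\end{proof}

The next lemma is only needed for Theorem \ref{IT:actions}. Let $E$ be the free group on $a,b,a',b'$, and define $\varphi:E\to\Gamma\times\Gamma$ by
$$a\mapsto(\alpha,\alpha),\quad b\mapsto(\beta,\beta),\quad a'\mapsto(\alpha,\alpha^{-1}),\quad b'\mapsto(\beta,\beta^{-1}).$$

\begin{lem}\label{L:finite}
There is a finite set $\cS\subset\ker\varphi$ with the following property. If $E$ acts on the line, and if $a$, $b$ and all elements of $\cS$ fix a point $t$, then $a'$ fixes $t$.
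\end{lem}
\begin{proof}
We first show that $\varphi$ is onto. Its image contains the diagonal $D$ and the elements $(1,\alpha^2)$ and $(1,\beta^2)$. The normal closure of $\alpha^2$ and $\beta^2$ is all of $\Gamma$, because in the quotient the first relation gives $\beta=1$ and the second then gives $\alpha=1$. Thus the image contains $D$ and $1\times\Gamma$.

Suppose that the lemma fails. Exhaust $\ker\varphi$ by finite sets $\cS_1\subset\cS_2\subset\cdots$. For each $n$, choose an action and a point $t_n$ that is fixed by $a$, $b$ and $\cS_n$, but not by $a'$. Let $C_n=\{g\in E\mid gt_n\geqslant t_n\}$. A subsequence of the sets $C_n$ converges in $\{0,1\}^E$ to a set $C$. By Lemma \ref{L:sign}, $C$ is a semigroup, and $C\cup C^{-1}=E$. The subgroup $C\cap C^{-1}$ contains $a$, $b$ and $\ker\varphi$, but not $a'$.

It follows that $C$ is the full preimage of $\bar C=\varphi(C)$, and that $D\subset\bar C$. Let
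$$C_0=\{g\in\Gamma\mid (1,g)\in\bar C\}.$$
This is a semigroup with $C_0\cup C_0^{-1}=\Gamma$. It is invariant under conjugation, since $D\subset\bar C$. Hence $C_0$ defines a bi-order on the quotient of $\Gamma$ by the normal subgroup $C_0\cap C_0^{-1}$. This quotient is finitely generated, perfect and locally indicable, so it is trivial. Thus $\bar C$ contains $D$ and $1\times\Gamma$, and $C=E$. This contradicts $a'\notin C\cap C^{-1}$.
\end{proof}

\section{Small cancellation groups}\label{S:construction}

The input of our construction is a triple $(X,u,\cP)$. Here $X$ is a finite alphabet, $u$ is a reduced word in $X^{\pm1}$, and $\cP$ is a finite subset of the free group $F_1$ on $X\sqcup\{a,b\}$. Let $F_2$ be the free group on $\{c,d\}$, and let $\ell=10+|\cP|$.

Fix once and for all $\xi,\eta\in\Delta$ that freely generate a free group. The elements $\delta_i=\xi^i\eta\xi^{-i}$, for $1\leqslant i\leqslant \ell$, are then a basis of a free subgroup. Concatenating fixed expressions for $\xi^{\pm1}$ and $\eta$ given by Lemma \ref{L:aux}(3), we write
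$$\delta_i=\prod_{j=1}^{m_i}\alpha\beta^{\varepsilon_{ij}},\qquad \varepsilon_{ij}=\pm1,\quad m_i\geqslant 100.$$
Let $M$ be an integer that exceeds $6(m_1+\cdots+m_\ell)$, the length of $u$, and the length of every element of $\cP$. Choose pairwise distinct integers $n_{ij}\in[M,2M]$ with $n_{ij}\equiv\varepsilon_{ij}\pmod 6$. We set
$$W_i^{p,q}(a,b)=\prod_{j=1}^{m_i}a^{pn_{ij}}b^{qn_{ij}}\qquad\hbox{and}\qquad W_i=W_i^{1,1}.$$
Note that $W_i(\alpha,\beta)=\delta_i$ in $\Delta$. Let
$$\Sigma=\{(1,1),\ (3,-2),\ (-1,4)\}.$$

We define $G=G(X,u,\cP)$ by the generators $X\sqcup\{a,b,c,d\}$ and the relations
\begin{align}
W_i^{p,q}(a,b)&=W_i^{p',q'}(c,d),&&\hbox{one for each }((p,q),(p',q'))\in\Sigma\times\Sigma,\label{R1}\\
u\,W_i(a^{-1},b^{-1})\,u^{-1}&=W_i(c,d),\label{R2}\\
P\,W_i(a,b)&=W_i(c,d),&&\hbox{one for each }P\in\cP.\label{R3}
\end{align}
There are $\ell$ relations, and each of them uses its own index $i$. We write the $i$-th relation as $h_i=k_i$, with reduced words $h_i\in F_1$ and $k_i\in F_2$. The presentation is computable from $(X,u,\cP)$.

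Let $N$ be the normal closure of $a,b,c,d$ in $G$. Then
\begin{equation}\label{E:quotient}
G/N=\langle X\mid \bar P,\ P\in\cP\rangle,
\end{equation}
where $\bar P$ is obtained from $P$ by deleting the letters $a^{\pm1}$ and $b^{\pm1}$.

A \emph{model} of $(X,u,\cP)$ in a group $L$ is a homomorphism $\psi:F_1\to L$ such that
\begin{enumerate}
\item[(M1)] $\psi(a)^2=\psi(b)^3$,
\item[(M2)] conjugation by $\psi(u)$ inverts $\psi(a)$ and $\psi(b)$,
\item[(M3)] $\psi(P)=1$ for all $P\in\cP$,
\item[(M4)] $\psi(a)\mapsto\alpha$, $\psi(b)\mapsto\beta$ defines a homomorphism $\langle\psi(a),\psi(b)\rangle\to\Delta$.
\end{enumerate}

\begin{prop}\label{P:main}
Let $G=G(X,u,\cP)$.
\begin{enumerate}
\item The presentation of $G$ satisfies the $C'(1/6)$-condition, and $G=F_1*_HF_2$, where $H$ is free of rank $\ell$. In particular, $a\neq1$ in $G$.
\item If $(X,u,\cP)$ has a model in a left-orderable group, then $G$ is left-orderable. If it has a model in a locally indicable group, then $G$ is locally indicable.
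\item In every action of $G$ on the line, the functions $\sgn_a$, $\sgn_b$, $\sgn_c$, $\sgn_d$ are all equal to one function $\sigma$, and $\sigma(ut)=-\sigma(t)$ for all $t$. The closed set $Z=\sigma^{-1}(0)$ is non-empty, and every $P\in\cP$ fixes it pointwise.
\end{enumerate}
\end{prop}

The proof takes three lemmas. The words $r_i=h_ik_i^{-1}$ are cyclically reduced, because $h_i$ and $k_i$ use disjoint alphabets. A \emph{piece} is a common prefix of two distinct words among the cyclic conjugates of the $r_i^{\pm1}$.

\begin{lem}\label{L:pieces}
Every piece has length at most $29M$. The words $h_i$ and $k_i$ have length at least $100M$.
\end{lem}
\begin{proof}
We call the factors $b^{qn_{ij}}$ and $d^{qn_{ij}}$ of the words $W_i^{p,q}$ \emph{markers}. As $|q|\in\{1,2,4\}$, their lengths lie between $M$ and $8M$. Free reduction in the relations only takes place in \eqref{R3}, between $P$ and the first power of $a$. This power survives, since $n_{i1}>|P|$. Hence each of $h_i$ and $k_i$ contains $m_i\geqslant100$ markers, which gives the second assertion.

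Every marker is a maximal power of its letter in the cyclic word $r_i$. Every other maximal power of $b$ or $d$ lies in an element of $\cP$, and is shorter than $M$. The odd part of the length of a marker is $n_{ij}$. So a marker is determined by its letter and its length, and the sign of its exponent tells whether it is read in $r_i$ or in $r_i^{-1}$.

Suppose that a common prefix of two cyclic conjugates contains a marker of one of them, together with a letter on each side. Then this subword is a marker in both, and so it is the same marker, read in the same direction and at the same distance from the start. The two conjugates are therefore equal. Thus no piece contains a marker in its interior.

It follows that every piece lies in a subword that consists of two consecutive markers and the stretch between them. The longest stretches consist of a power of $c$, of at most one word from $\cP\cup\{u\}$, and of a power of $a$. So every stretch has length at most $6M+M+6M$. This gives the bound $8M+13M+8M=29M$.
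\end{proof}

\begin{lem}\label{L:model}
A model $\psi:F_1\to L$ extends to a homomorphism $G\to L$ that maps $k_1,\ldots,k_\ell$ to a basis of a free subgroup.
\end{lem}
\begin{proof}
Write $\bar a=\psi(a)$ and $\bar b=\psi(b)$, and send $c$ to $\bar a$ and $d$ to $\bar b$. By (M1) we have, for all $n$,
$$\bar a^{3n}\bar b^{-2n}=\bar a^{n}\bar b^{n}=\bar a^{-n}\bar b^{4n}.$$
Hence $W_i^{p,q}(\bar a,\bar b)=W_i(\bar a,\bar b)$ for all $(p,q)\in\Sigma$, and the relations \eqref{R1} hold in $L$. The relations \eqref{R2} and \eqref{R3} hold by (M2) and (M3). The image of $k_i$ is $W_i(\bar a,\bar b)$, and the homomorphism of (M4) sends this element to $\delta_i$. As the $\delta_i$ are a basis of a free subgroup, so are the images of the $k_i$.
\end{proof}

\begin{lem}\label{L:sync}
In every action of $G$ on the line, $\sgn_a=\sgn_b=\sgn_c=\sgn_d$.
\end{lem}
\begin{proof}
Suppose that the four signs at $t$ are not all equal. Then at least one of them is non-zero. Replacing each zero by $1$ or $-1$, we can choose $e_a,e_b,e_c,e_d\in\{\pm1\}$, not all equal, such that $g^{e_g}t\geqslant t$ for each $g\in\{a,b,c,d\}$. At least one of these four inequalities is strict.

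Consider the pairs $(e_a,e_b)$ and $(-e_c,-e_d)$. Assume first that neither is $(-1,-1)$. Then both are sign patterns of elements of $\Sigma$. So there is a relation $h_i=k_i$ of type \eqref{R1} in which $h_i$ is a positive word in $a^{e_a}$ and $b^{e_b}$, and $k_i$ is a positive word in $c^{-e_c}$ and $d^{-e_d}$. All four letters occur. By Lemma \ref{L:sign},
$$h_it\geqslant t\geqslant k_it,$$
and one of the two inequalities is strict. This is a contradiction.

Otherwise, one of the pairs is $(-1,-1)$. As the $e_g$ are not all equal, the other one is not $(1,1)$. Thus neither of the pairs $(-e_a,-e_b)$ and $(e_c,e_d)$ is $(-1,-1)$. The corresponding relation gives $h_it\leqslant t\leqslant k_it$, with one strict inequality, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
By Lemma \ref{L:pieces}, each $r_i$ has length at least $200M$ and each piece has length at most $29M<200M/6$. This is the $C'(1/6)$-condition. A common prefix of two distinct words among the $h_i^{\pm1}$ is a piece, so it is shorter than half of either word. Hence no factor cancels completely in a reduced product of the $h_i^{\pm1}$, and the $h_i$ are a basis of a free subgroup of $F_1$. The same holds for the $k_i$ in $F_2$. Thus $G$ is the amalgam of $F_1$ and $F_2$ along these subgroups. This proves (1).

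Assertion (2) follows from Lemmas \ref{L:model} and \ref{L:combination}.

For (3), let $\sigma$ be the function given by Lemma \ref{L:sync}. By Lemma \ref{L:sign}, the sign of $W_i(c,d)$ is $\sigma$, and the sign of $W_i(a^{-1},b^{-1})$ is $-\sigma$. Evaluating \eqref{R2} at $ut$ gives $\sigma(ut)=-\sigma(t)$. As $\sigma$ is the sign of the continuous function $t\mapsto at-t$, it vanishes somewhere between $t$ and $ut$. So $Z$ is closed and non-empty. Finally, $a,b,c,d$ fix $Z$ pointwise, and by \eqref{R3} so does every $P\in\cP$.
\end{proof}

\begin{rem}\label{R:invariant}
Suppose that $yZ\subset Z$ for all $y\in X^{\pm1}$. Then $Z$ is $G$-invariant, and the kernel of the action on $Z$ contains $a,b,c,d$. Thus $N$ fixes $Z$ pointwise, and $G$ acts on $Z$ through $G/N$. In both applications we choose $\cP$ so that this is the case.
\end{rem}

\section{Undecidability}

In this section, we prove Theorem \ref{IT:undecidable}. We use two known results.

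\begin{thm}[Bludov and Glass \cite{BG12}]\label{T:BG}
There is a finitely presented bi-orderable group with unsolvable word problem.
\end{thm}

\begin{thm}[Howie \cite{How82}]\label{T:Howie}
Let $A_1$ and $A_2$ be locally indicable groups. Let $r\in A_1*A_2$ be cyclically reduced, of length at least $2$, and not a proper power. Then the quotient of $A_1*A_2$ by the normal closure of $r$ is locally indicable.
\end{thm}

Let $K=\langle X_0\mid R_0\rangle$ be a finite presentation of a group as in Theorem \ref{T:BG}. For a word $w$ in $X_0^{\pm1}$, let
$$X=X_0\sqcup\{x\},\qquad R_w=R_0\cup\{x^2w^{-1}\},\qquad Q_w=\langle X\mid R_w\rangle.$$
There is a homomorphism $\chi:Q_w\to\{\pm1\}$ with $\chi(x)=-1$ and $\chi(X_0)=\{1\}$. We set
$$\cP_w=R_w\cup\{y^{-1}gy\,g^{-\chi(y)}\mid y\in X^{\pm1},\ g\in\{a,b\}\}$$
and $G_w=G(X,x,\cP_w)$. By \eqref{E:quotient}, we have $G_w/N=Q_w$.

\begin{lem}\label{L:yes}
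If $w\neq1$ in $K$, then $G_w$ is locally indicable.
\end{lem}
\begin{proof}
The element $x^2w^{-1}$ of $K*\langle x\rangle$ is cyclically reduced of length $2$, hence not a proper power. By Theorem \ref{T:Howie}, $Q_w$ is locally indicable. Let $q\in Q_w$ act on $B$ trivially if $\chi(q)=1$, and by $\iota$ if $\chi(q)=-1$. The group $L=B\rtimes Q_w$ is locally indicable by Lemma \ref{L:aux}.

Define $\psi:F_1\to L$ by sending $a$ to $\alpha$, $b$ to $\beta$, and each letter of $X$ to its image in $Q_w$. Conditions (M1), (M2) and (M3) hold by the definition of $L$, and (M4) is given by the map $B\to\Delta$. Now apply Proposition \ref{P:main}(2).
\end{proof}

\begin{lem}\label{L:no}
If $w=1$ in $K$, then $G_w$ is not left-orderable.
\end{lem}
\begin{proof}
Consider an action of $G_w$ on the line, with $\sigma$ and $Z$ as in Proposition \ref{P:main}(3). Let $t\in Z$ and $y\in X^{\pm1}$. Both $a$ and $y^{-1}ay\,a^{-\chi(y)}$ fix $t$. Hence $a$ fixes $yt$, that is, $yt\in Z$. By Remark \ref{R:invariant}, $G_w$ acts on $Z$ through $Q_w$.

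In $Q_w$ we have $x^2=1$. An increasing involution is trivial, so $x$ fixes $Z$ pointwise. Therefore $x$ preserves each component of $\R\setminus Z$. On such a component $\sigma$ is constant and non-zero, whereas $\sigma(xt)=-\sigma(t)$. So there is no such component, and $a$ acts trivially. As $a\neq1$ in $G_w$, the action is not faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IT:undecidable}]
Let $w_1,w_2,\ldots$ be an effective enumeration of the words in $X_0^{\pm1}$, and let $G_n=G_{w_n}$. The set $J=\{n\mid w_n=1\hbox{ in }K\}$ is not recursive. The three assertions are Proposition \ref{P:main}(1), Lemma \ref{L:yes} and Lemma \ref{L:no}. The groups $G_n$ are torsion-free, being amalgams of free groups. An algorithm that decides left-orderability or local indicability for them would decide membership in $J$.
\end{proof}

\section{Groups with prescribed actions}

In this section, we prove Theorem \ref{IT:actions} and Corollary \ref{IC:proximal}. Let $Q=\langle X\mid R\rangle$ be a finite presentation of a non-trivial left-orderable group. Let $u\in X$ be a generator that is non-trivial in $Q$. It has infinite order.

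The group $Q$ need not have a subgroup of index $2$, so the model of the previous section is not available. We replace $\chi$ by a colouring of $Q$, and use Lemma \ref{L:finite} to keep $Z$ invariant. With $\cS$ as in that lemma, let
$$\cP=R\cup\{(ab)^7a^{-12}\}\cup\{S(a,b,y^{-1}ay,y^{-1}by)\mid S\in\cS,\ y\in X^{\pm1}\},$$
and let $G=G(X,u,\cP)$. Deleting $a$ and $b$ makes every element of $\cP\setminus R$ freely trivial. Hence $G/N=Q$ by \eqref{E:quotient}.

\subsection{Construction of left-orders}

\begin{lem}\label{L:LO}
The group $G$ is left-orderable.
\end{lem}
\begin{proof}
Let $\Gamma^Q$ be the group of all functions $Q\to\Gamma$. Let $L=\Gamma^Q\rtimes Q$, where $(qfq^{-1})(p)=f(q^{-1}p)$. This group is left-orderable. As $u$ has infinite order, there is a function $\kappa:Q\to\{\pm1\}$ with $\kappa(up)=-\kappa(p)$ for all $p\in Q$: choose it on each coset $\langle u\rangle p$ separately. Define $\psi:F_1\to L$ by sending each letter of $X$ to its image in $Q$, and by
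$$\psi(a)(p)=\alpha^{\kappa(p)},\qquad \psi(b)(p)=\beta^{\kappa(p)}.$$

Each coordinate of the pair $(\psi(a),\psi(b))$ is $(\alpha,\beta)$ or its image under $\iota$. Hence $\alpha\mapsto\psi(a)$, $\beta\mapsto\psi(b)$ defines an embedding of $\Gamma$. This gives (M1) and (M4), and shows that $\psi((ab)^7a^{-12})=1$. Condition (M2) holds by the choice of $\kappa$, and $\psi$ kills $R$.

It remains to consider the word $S(a,b,y^{-1}ay,y^{-1}by)$ for $S\in\cS$. Its image is the function whose value at $p$ is
$$S\big(\alpha^{\kappa(p)},\beta^{\kappa(p)},\alpha^{\kappa(yp)},\beta^{\kappa(yp)}\big).$$
If $\kappa(p)=1$, this is one of the two coordinates of $\varphi(S)$. If $\kappa(p)=-1$, it is the image of one of them under $\iota$. Since $\varphi(S)=1$, condition (M3) holds. Thus $\psi$ is a model, and Proposition \ref{P:main}(2) applies.
\end{proof}

\subsection{Actions on the line}

\begin{lem}\label{L:fixed}
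In every action of $G$ on the line, $N$ fixes the non-empty set $Z$ pointwise.
\end{lem}
\begin{proof}
Let $t\in Z$ and $y\in X^{\pm1}$. We let $E$ act on the line through $G$, sending $a$ and $b$ to themselves, $a'$ to $y^{-1}ay$ and $b'$ to $y^{-1}by$. By Proposition \ref{P:main}(3), the point $t$ is fixed by $a$, $b$ and $\cS$. By Lemma \ref{L:finite}, it is fixed by $y^{-1}ay$. Thus $yt\in Z$, and Remark \ref{R:invariant} applies.
\end{proof}

For $C^1$-actions we use Thurston's stability theorem \cite{Thu74}: a non-trivial finitely generated group of germs of increasing $C^1$-diffeomorphisms at a common fixed point has a non-zero homomorphism to $\R$. As in \cite[Section 4]{Ste23}, we exclude such homomorphisms by comparing exponent sums on the two sides of the relations.

\begin{lem}\label{L:smooth}
In every action of $G$ on the line by $C^1$-diffeomorphisms, $N$ acts trivially.
\end{lem}
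\begin{proof}
Let $A$ be the subgroup of $G$ generated by $a,b,c,d$, and let $\tau:A\to\R$ be a homomorphism. Dividing the image of a relation \eqref{R1} by $\sum_jn_{ij}$, we find that
$$p\,\tau(a)+q\,\tau(b)=p'\tau(c)+q'\tau(d)\qquad\hbox{for all }(p,q),(p',q')\in\Sigma.$$
Hence
$$2\tau(a)=3\tau(b),\qquad 2\tau(c)=3\tau(d),\qquad \tau(a)+\tau(b)=\tau(c)+\tau(d).$$
The relation \eqref{R3} for $P=(ab)^7a^{-12}$ now gives $7\tau(b)=5\tau(a)$. These four equations imply that $\tau=0$.

The set of fixed points of $A$ is $Z$. If $Z\neq\R$, then $Z$ has a boundary point, and the group of germs of $A$ at this point is non-trivial. This contradicts Thurston's theorem. So $A$ acts trivially, and so does its normal closure $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IT:actions}]
Assertion (1) and the fact that $N\neq1$ follow from Proposition \ref{P:main}(1) and Lemma \ref{L:LO}. Assertions (2) and (3) are Lemmas \ref{L:fixed} and \ref{L:smooth}. Two fixed-point-free actions of $Q$ are semi-conjugate if and only if they are semi-conjugate as actions of $G$. By (2) and Lemma \ref{L:semi}, every fixed-point-free action of $G$ is semi-conjugate to one of $Q$. This gives the bijection.
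\end{proof}

\begin{proof}[Proof of Corollary \ref{IC:proximal}]
By \cite{FLZ24}, there is a non-trivial finitely presented left-orderable group $Q$ all of whose fixed-point-free actions are proximal. Let $G$ be given by Theorem \ref{IT:actions}. Every fixed-point-free action of $G$ is semi-conjugate to one of $Q$, hence it is proximal. The group $G$ is non-elementary, as it contains $F_1$. Being an amalgam of free groups, it has cohomological dimension at most $2$. It is not free, since a non-trivial free group has a fixed-point-free action by translations, which is not proximal. By Stallings' theorem, its cohomological dimension is $2$.
\end{proof}

\end{document}
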